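\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}_\alpha}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\begin{frontmatter}
\title{Cholesteric Liquid Crystals with Disparate Elastic Constants: the $\Gamma$-Limit for Arbitrary Pitch and the Location of the Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Cholesteric liquid crystal \sep Gamma-convergence \sep phase slip
\end{keyword}
\begin{abstract}
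We study the one-dimensional cholesteric energy of Golovaty, Novack and Sternberg, whose $\Gamma$-limit is known when the preferred twist is fixed or grows like $\e^{-\beta}$ with $\beta<1/2$. We remove every restriction on the twist. After a renormalization, one formula gives the $\Gamma$-limit in all regimes: the twist constant softens at $\beta=1/2$, and beyond this exponent jumps disappear. We then answer the question of where minimizers jump. The jump sits exactly at the midpoint if its size is below an explicit threshold, and at a distance of order $\e|\log\e|$ from the boundary if its size is above it. We also compute the next term of the minimal energy, which is of order $\sqrt\e$ and depends on the size of the jump. Finally, we show that the $\Gamma$-limit of the two-dimensional model vanishes on all unit vector fields.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the behavior as $\e\to0$ of the problem $\inf_{\A}E_\e$, where
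\begin{gather}
E_\e(u)=\int_0^1\frac\e2|u'|^2+\frac1{4\e}(|u|^2-1)^2+\frac L2\big(\T(u)-q\big)^2\,dx,\label{E}\\
\A=\{u\in H^1((0,1);\C):\ u(0)=1,\ u(1)=e^{i\alpha}\}.
\end{gather}
Here $\T(u)=\operatorname{Im}(\bar uu')$ is the twist of $u$, and $L>0$ and $\alpha\in[0,2\pi)$ are fixed. The preferred twist $q=2\pi N_\e\ge0$ may depend on $\e$ in any way.

The energy \eqref{E} was introduced by Golovaty, Novack and Sternberg \cite{GNS}. It is a Ginzburg-Landau relaxation of the Oseen-Frank energy of a cholesteric in which twist is much more expensive than the other deformations; an analogous model for splay appears in \cite{GSV}. For a fixed integer $N_\e=N$, the main result of \cite{GNS} is that $E_\e$ $\Gamma$-converges in $L^2$ to
\begin{equation}\label{E0}
\frac L2\int_0^1(\T(u)-2\pi N)^2\,dx+\sigma\,\mathcal H^0(J_u),\qquad\sigma:=\frac{2\sqrt2}3,
\end{equation}
defined on piecewise $H^1$ maps into $S^1$ with jump set $J_u$. In \cite[Theorems 5.3 and 5.4]{GNS} this is extended to $N_\e=\e^{-\beta}$ with $\beta<1/2$, after the fast rotation has been factored out. To our knowledge these are the strongest results available for \eqref{E}.

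Two questions remain. The first is what happens for $\beta\ge1/2$. The second arises because \eqref{E0} sees neither the size nor the position of a jump, so that it may have a continuum of minimizers. The position selected by minimizers of $E_\e$ is left open in \cite[Remark 3.8]{GNS}. We answer both questions.

Selection of a jump point has been studied for the related Ambrosio-Tortorelli functional \cite{AT}. Francfort, Le and Serfaty \cite{FLS} found strong symmetry constraints on its one-dimensional critical points. Babadjian, Millot and Rodiac \cite{BMR} showed that under pure Dirichlet conditions a limiting jump can occur only at the midpoint; see also \cite{BI} for cohesive energies. We borrow the reflection argument of these works. For \eqref{E}, however, the midpoint is only one of two possible outcomes.

In Section 2 we construct a ground state $U_\e$ and split the energy of $u=U_\e w$ exactly, adapting a device of Lassoued and Mironescu \cite{LM}.

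Section 3 contains the main result, Theorems \ref{gconv} and \ref{cpt}. If $\e q^2\to\kappa\in[0,\infty]$, then the energy in excess of $E_\e(U_\e)$, divided by an explicit stiffness $K_\e$, is equicoercive and $\Gamma$-converges to
\[
\frac12\int_0^1|w'|^2\,dx+\sigma\Big(\frac1L+2\kappa\Big)\mathcal H^0(J_w).
\]
The new effect is that, for large $q$, a small change of $|u|$ compensates for a change in the rate of rotation.

In Section 4 we treat minimizers that jump. Theorem \ref{loc} gives the location of the jump and the term of order $\sqrt\e$ in the minimal energy. For fixed $N$, the jump is at $1/2$ if $\alpha\le\pi$, and it tends to the boundary if $\alpha>\pi$. The proof starts from two first integrals, as does the classical analysis of phase slips by Langer and Ambegaokar \cite{LA}.

Finally, in Section 5 we identify the $\Gamma$-limit of the two-dimensional energy that motivated \cite{GNS}. Neither a twist term nor a jump term survives there.

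Throughout, $\e$ runs through a sequence tending to zero, and dependence on $\e$ is often suppressed. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on $\e$.

\section{The ground state and a splitting of the energy}

Set $\delta=\e/L$, and define $k\ge0$ and $R\ge1$ by
\begin{equation}\label{kR}
k(1+\delta+\e^2k^2)=q,\qquad R^2=1+\e^2k^2 .
\end{equation}
These will be the wave number and the modulus of the ground state in the bulk. The potential
\[
V(s)=\frac{(s-1)^2}4+\frac{\e^2q^2}{2(s+\delta)},\qquad s\ge0,
\]
is strictly convex and satisfies
\begin{equation}\label{V}
V(s)-V(R^2)=\frac{(R^2-s)^2}4\Big(1+\frac{2\e^2k^2}{s+\delta}\Big).
\end{equation}
By the direct method and truncation, $\int_0^1\frac\e2(\eta')^2+\frac1\e V(\eta^2)\,dx$ has a minimizer subject to $\eta(0)=\eta(1)=1$ that satisfies $1\le\eta\le R$. It solves
\begin{equation}\label{eta}
\e^2\eta''=2\eta V'(\eta^2)=\eta(\eta^2-1-\e^2p^2),\qquad p:=\frac q{\eta^2+\delta}.
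\end{equation}
We define the ground state by
\[
U_\e(x)=\eta(x)\exp\Big(i\int_0^xp\Big),\quad\text{so that}\quad E_\e(U_\e)=\int_0^1\frac\e2(\eta')^2+\frac1\e V(\eta^2)\,dx .
\]

\begin{lemma}\label{split}
Let $w\in H^1((0,1);\C)$ satisfy $|w(0)|=|w(1)|=1$, and put $z=|w|^2-1$. Then $E_\e(U_\e w)=E_\e(U_\e)+\int_0^1e_\e(w)\,dx$, where
\begin{equation}\label{dens}
e_\e(w)=\frac\e2\eta^2|w'|^2+\frac{\eta^4}{4\e}z^2+\frac L2\eta^4\big(\T(w)+pz\big)^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $u=U_\e w$ we have
\begin{gather*}
|u'|^2=\big((\eta')^2+p^2\eta^2\big)(1+z)+\eta\eta'z'+\eta^2|w'|^2+2p\eta^2\T(w),\\
|u|^2-1=\eta^2-1+\eta^2z,\qquad \T(u)-q=\eta^2\big(\T(w)+pz\big)-\delta p .
\end{gather*}
Subtract $e_\e(w)$ and the energy density of $U_\e$ from the energy density of $u$. Since $L\delta=\e$, the terms linear in $\T(w)$ cancel. By \eqref{eta}, what remains is
\[
\frac\e2\big((\eta')^2z+\eta\eta'z'\big)+\frac{\eta^2z}{2\e}(\eta^2-1-\e^2p^2)=\frac\e2(\eta\eta'z)',
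\]
and this integrates to zero.
\end{proof}

Thus $U_\e$ is the unique minimizer of $E_\e$ under the conditions $u(0)=1$ and $|u(1)|=1$. In particular $\eta$ is unique, and so $\eta(1-x)=\eta(x)$. Put $a=\eta^2/R^2\in(0,1]$, and note that
\begin{equation}\label{pk}
0\le p-k=k\,\frac{R^2-\eta^2}{\eta^2+\delta}\le k\Big(\frac1a-1\Big).
\end{equation}
The next lemma controls the boundary layers of $U_\e$, however large $R$ may be. It shows that the total rotation of $U_\e$ is asymptotically
\begin{equation}\label{Theta}
\Theta_\e:=k+2\arsinh(\sqrt2\,\e k)-2\arsinh(\sqrt2\,\e k/R).
\end{equation}

\begin{lemma}\label{layer}
As $\e\to0$, we have $a\to1$ and $p-k\to0$ locally uniformly in $(0,1)$. Moreover, $1/a\to1$ in $L^1(0,1)$ and $\int_0^1p\,dx=\Theta_\e+o(1)$.
\end{lemma}
\begin{proof}
Since $p\ge k$, equation \eqref{eta} gives $\e^2(R-\eta)''\ge\eta(R^2-\eta^2)\ge R(R-\eta)$. By the maximum principle,
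\begin{equation}\label{decay}
0\le R-\eta(x)\le R\big(e^{-\sqrt R\,x/\e}+e^{-\sqrt R\,(1-x)/\e}\big).
\end{equation}
Both $R$ and $k\le R/\e$ are bounded by powers of $\sqrt R/\e$, which tends to infinity. Together with \eqref{pk}, this proves the first assertion.

The function $\eta$ is concave and symmetric, so on $[0,\frac12]$ we have $\e\eta'=[2V(\eta^2)-2V(\eta(\frac12)^2)]^{1/2}$. By \eqref{V} and \eqref{decay}, on this interval
\begin{equation}\label{first}
\frac{R^2-\eta^2}{\sqrt2}\Big(1+\frac{2\e^2k^2}{\eta^2+\delta}\Big)^{1/2}=\e\eta'+\xi,
\end{equation}
where
\[
0\le\xi\le\big[2V(\eta(\tfrac12)^2)-2V(R^2)\big]^{1/2}\le4R^3e^{-\sqrt R/(2\e)} .
\]
Dividing \eqref{first} by $\eta^2$ and integrating gives $\int_0^{1/2}(1/a-1)\le\sqrt2(\e+\sup\xi)\to0$. Since $k\sup\xi\to0$, we also obtain from \eqref{pk} and \eqref{first} that
\[
\int_0^{1/2}(p-k)\,dx=\int_1^{\eta(1/2)}\frac{\sqrt2\,\e k\,dy}{\sqrt{(y^2+\delta)(y^2+\delta+2\e^2k^2)}}+o(1).
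\]
Replacing $\delta$ by $0$ changes the integrand by at most $\delta y^{-3}$. Replacing the upper limit by $R$ then changes the integral by at most $\log(R/\eta(\frac12))=o(1)$. The new integrand has the primitive $-\arsinh(\sqrt2\,\e k/y)$, which yields \eqref{Theta}.
\end{proof}

If $\e q^2\to\kappa<\infty$, then $R=1+O(\e)$ and $q-k=O(\sqrt\e)$. Lemma \ref{layer} and the bounds $V(R^2)\le\e E_\e(U_\e)\le V(1)$ then give
\begin{equation}\label{sub}
\Theta_\e-q\to0,\qquad U_\e e^{-iqx}\to1\ \text{ uniformly},\qquad E_\e(U_\e)\to\kappa/2 .
\end{equation}

\section{$\Gamma$-convergence for arbitrary twist}

In this section and the next we assume that
\begin{equation}\label{H}
\e q^2\to\kappa\in[0,\infty],\qquad e^{i(\alpha-\Theta_\e)}\to e^{i\gamma},\quad\gamma\in[0,2\pi).
\end{equation}
This only names two limits: whatever $N_\e$ is, \eqref{H} holds along a subsequence. Define the stiffness
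\begin{equation}\label{K}
K_\e=K_\e'+K_\e'',\qquad K_\e'=\e R^2,\qquad K_\e''=\frac{LR^4}{1+2L\e k^2}.
\end{equation}
For $w\in L^2((0,1);\C)$ let
\[
F_\e(w)=\frac{E_\e(U_\e w)-E_\e(U_\e)}{K_\e}\quad\text{if }U_\e w\in\A,
\]
and $F_\e(w)=+\infty$ otherwise.

Suppose that $w\in H^1((0,1)\setminus J;S^1)$ for a finite set $J$. Let $J_w$ consist of the discontinuities of $w$ in $(0,1)$, together with $0$ if $w(0^+)\ne1$ and with $1$ if $w(1^-)\ne e^{i\gamma}$. Set
\begin{equation}\label{F}
F(w)=\frac12\int_0^1|w'|^2\,dx+\Lambda\,\mathcal H^0(J_w),\qquad\Lambda=\sigma\Big(\frac1L+2\kappa\Big),
\end{equation}
with the convention $\infty\cdot0=0$. For all other $w$ set $F(w)=+\infty$.

\begin{theorem}\label{gconv}
For any $N_\e\ge0$ satisfying \eqref{H}, the functionals $F_\e$ $\Gamma$-converge to $F$ in $L^2((0,1);\C)$.
\end{theorem}

\begin{theorem}\label{cpt}
If $F_\e(w_\e)\le C$, then a subsequence of $\{w_\e\}$ converges in $L^2$ to some $w$ with $F(w)<\infty$. If $\kappa=\infty$, the convergence is uniform on $[0,1]$.
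\end{theorem}

\begin{remark}
If $\kappa<\infty$, then $K_\e\to\sigma/\Lambda$. By \eqref{sub}, the functionals $w\mapsto E_\e(e^{iqx}w)$, with the boundary conditions inherited from $\A$, then $\Gamma$-converge to
\[
\frac\kappa2+\frac{L}{2(1+2L\kappa)}\int_0^1|w'|^2\,dx+\sigma\mathcal H^0(J_w).
\]
The $\Gamma$-limits of \cite{GNS} are instances of the case $\kappa=0$, and we see that their form does not persist at $\beta=1/2$. For $N_\e=\e^{-\beta}$,
\[
K_\e\sim\begin{cases}
L,&\beta<1/2,\\
L/(1+8\pi^2L),&\beta=1/2,\\
\e^{2\beta-1}/(8\pi^2),&1/2<\beta<1,\\
\frac32(2\pi)^{2/3}\e^{(5-2\beta)/3},&\beta>1,
\end{cases}
\]
while $K_\e\asymp\e$ for $\beta=1$.
\end{remark}

We prove compactness first, and obtain the lower bound at the same time.

\begin{proof}[Proof of Theorem \ref{cpt}]
We show in addition that $F(w)\le\liminf F_\e(w_\e)$ along the subsequence. For real $\tau$,
\[
\min_{z\in\R}\Big\{\frac{z^2}{4\e}+\frac L2(\tau+pz)^2\Big\}=\frac{L\tau^2}{2(1+2L\e p^2)}.
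\]
Since $p\le k/a$, it follows that
\begin{equation}\label{low}
e_\e(w_\e)\ge\tfrac12K_\e'a|w_\e'|^2+\tfrac12K_\e''a^4\T(w_\e)^2 .
\end{equation}
Let $I$ be a closed interval on which $a$ and $|w_\e|$ are bounded above and below by positive constants and tend to $1$ in measure. Write $w_\e=|w_\e|e^{i\phi_\e}$ on $I$. Then \eqref{low} gives
\[
\frac{e_\e(w_\e)}{K_\e}\ge\frac12\omega_\e(\phi_\e')^2,\qquad\omega_\e=\frac{K_\e'a|w_\e|^2+K_\e''a^4|w_\e|^4}{K_\e}.
\]
The weights $\omega_\e$ are bounded above and below and tend to $1$ in measure. Hence, up to multiples of $2\pi$ and a subsequence, $\phi_\e\to\phi$ uniformly and weakly in $H^1(I)$, and $\sqrt{\omega_\e}\,\phi_\e'\rightharpoonup\phi'$ in $L^2(I)$. With $w=e^{i\phi}$ we get
\begin{equation}\label{bulk}
\liminf\frac1{K_\e}\int_Ie_\e(w_\e)\,dx\ge\frac12\int_I|w'|^2\,dx .
\end{equation}
After passing to a subsequence, we are in one of two cases. We write $z_\e=|w_\e|^2-1$.

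\smallskip\noindent\emph{Case 1: $\e k\to0$.} Here $R\to1$, $a\to1$ uniformly, and $K_\e\to\sigma/\Lambda\in[0,L]$. So $\int e_\e(w_\e)\le C$, and in particular $\int z_\e^2\le C\e$. Let $H(r)=2^{-1/2}\int_1^r|1-y^2|\,dy$, so that $H(0)=-\sigma/2$. Since $\eta\ge1$, we have the Modica-Mortola inequality \cite{MM}
\begin{equation}\label{MM}
\frac\e2\eta^2|w_\e'|^2+\frac{\eta^4}{4\e}z_\e^2\ge\big|H(|w_\e|)'\big|.
\end{equation}
Thus $w_\e$ is uniformly bounded. On each side of any $x_\e\in[0,1]$, and within distance $\sqrt\e$ of it, there is a point where $|z_\e|\le C\e^{1/4}$. (This point may be an endpoint of $[0,1]$.) Therefore
\begin{equation}\label{window}
w_\e(x_\e)\to0\quad\Longrightarrow\quad\int_{\{|x-x_\e|\le\sqrt\e\}}\big|H(|w_\e|)'\big|\,dx\ge\sigma-o(1).
\end{equation}

If $\kappa=\infty$, then $\int e_\e(w_\e)\to0$, so $|w_\e|\to1$ uniformly by \eqref{MM}. We conclude by taking $I=[0,1]$ above, since $w_\e(0)=1$ and $w_\e(1)\to e^{i\gamma}$ by Lemma \ref{layer}.

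If $\kappa<\infty$, we may assume that $e_\e(w_\e)\,dx$ converges weakly to a measure $\mu$ on $[0,1]$. The set $Z=\{x:\mu(\{x\})\ge\sigma\}$ is finite. By \eqref{window}, $|w_\e|$ is bounded away from zero, for small $\e$, on each closed interval $I\subset[0,1]\setminus Z$. A diagonal argument and the uniform bound give $w_\e\to w$ in $L^2(0,1)$. By \eqref{bulk}, $w\in H^1((0,1)\setminus Z;S^1)$ and $J_w\subset Z$. If $Q\subset[0,1]\setminus Z$ is a finite union of closed intervals, then
\[
\liminf F_\e(w_\e)\ge\frac12\int_Q|w'|^2+\frac\Lambda\sigma\,\mu([0,1]\setminus Q)\ge\frac12\int_Q|w'|^2+\Lambda\mathcal H^0(Z).
\]
Now let $Q$ exhaust $[0,1]\setminus Z$.

\smallskip\noindent\emph{Case 2: $\inf\e k>0$.} Here $\kappa=\infty$ and $K_\e''\le K_\e'R^2/(2\e^2k^2)\le CK_\e'$. By \eqref{dens},
\[
\int_0^1a|w_\e'|^2\le C,\qquad\int_0^1a^2z_\e^2\le C\e^2 .
\]
The first bound gives $|w_\e(x)-w_\e(y)|^2\le C(|x-y|+\|1/a-1\|_{L^1})$. By Lemma \ref{layer} and the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a continuous $w$ with $w(0)=1$ and $w(1)=e^{i\gamma}$. The second bound gives $|w|=1$. So \eqref{bulk} applies to every closed interval in $(0,1)$, and the proof is complete.
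\end{proof}

\begin{proof}[Proof of Theorem \ref{gconv}]
The lower bound follows from the preceding proof, applied to a subsequence that realizes the lower limit.

For the upper bound let $F(w)<\infty$, and write $w=e^{i\phi}$ and $\psi=\phi'$ off $J_w$. On each component of $(0,1)\setminus J_w$ we can approximate $\psi$ in $L^2$ by test functions with the same integral. We can then move any jump at an endpoint slightly inward. Since the $\Gamma$-upper limit is lower semicontinuous, we may thus assume that $J_w\subset(0,1)$ and $\psi\in C_c^\infty((0,1)\setminus J_w)$.

If $J_w=\emptyset$, put $r_\e=1$ and $\zeta_\e=0$. Otherwise $\kappa<\infty$, and we put
\[
r_\e(x)=\min\Big\{1,\frac{\tanh\big(\dist(x,J_w)/(\sqrt2\,\e)\big)}{\tanh(1/\sqrt{2\e})}\Big\},\qquad\zeta_\e=\frac{p(1-r_\e^2)}{r_\e^2+\e^{1/4}} .
\]
In this case $p=O(\e^{-1/2})$ and $\int(1-r_\e^2)=O(\e)$. Hence $\int\zeta_\e=O(\e^{1/4})$ and $\e\int\zeta_\e^2=O(\e^{1/2})$.

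Let $B=1+2L\e k^2$ and $\lambda=2L\e k/B$. Then
\[
1-\lambda k=1/B,\qquad\lambda^2=2L\e(B-1)/B^2\le2L\e/B .
\]
Fix $\chi\in C_c^\infty((0,1)\setminus J_w)$ with $\int\chi=1$, and define
\[
w_\e=r_\e\sqrt{1-\lambda\psi_\e}\;w\,\exp\Big(i\int_0^x(\zeta_\e+\tau_\e\chi)\Big),\qquad\psi_\e=\psi+\tau_\e\chi .
\]
By Lemma \ref{layer} and \eqref{H} we can choose $\tau_\e\to0$ so that $U_\e w_\e\in\A$. Clearly $w_\e\to w$ in $L^2$. For small $\e$, the density $e_\e(w_\e)$ is supported in two disjoint sets.

The first is the union of the supports of $\psi$ and $\chi$. There $z_\e=-\lambda\psi_\e$, and by Lemma \ref{layer},
\[
\T(w_\e)+pz_\e=\frac{\psi_\e}B-\lambda\psi_\e(\psi_\e+p-k)=\frac{\psi_\e}B+O(\lambda).
\]
Consequently
\[
\frac{z_\e^2}{4\e}+\frac L2\big(\T(w_\e)+pz_\e\big)^2=\frac L{2B}\big(\psi^2+o(1)\big),\qquad|w_\e'|^2=\psi^2+o(1),
\]
and $a\to1$, all uniformly. This set contributes $\frac12\int\psi^2+o(1)$ to $F_\e(w_\e)$.

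The second is the $\sqrt\e$-neighborhood of $J_w$. There $\T(w_\e)+pz_\e=-\e^{1/4}\zeta_\e$, and
\[
\int_0^1\e^{1/2}\zeta_\e^2\,dx\le C\int_0^\infty(1-\tanh^2y)^2\Big(\frac{\e^{1/4}}{\tanh^2y+\e^{1/4}}\Big)^2dy\to0 .
\]
Also $\eta\to1$ uniformly, and $\int\frac\e2(r_\e')^2+\frac1{4\e}(1-r_\e^2)^2\to\sigma\mathcal H^0(J_w)$. Since $K_\e\to\sigma/\Lambda$, this set contributes $\Lambda\mathcal H^0(J_w)+o(1)$.
\end{proof}

Among maps without jumps, $F$ is minimized by the shortest arcs from $1$ to $e^{i\gamma}$, traversed at constant speed. Any other map has energy at least $\Lambda$, with equality only for piecewise constant maps with one jump. The two theorems therefore imply the following.

\begin{corollary}\label{mins}
Let $d=\min\{\gamma,2\pi-\gamma\}$, and let $u_\e$ minimize $E_\e$ in $\A$. Then
\[
E_\e(u_\e)=E_\e(U_\e)+K_\e\big(\min\{d^2/2,\Lambda\}+o(1)\big).
\]
The sequence $u_\e/U_\e$ is precompact in $L^2$. If $d^2/2<\Lambda$, in particular if $\kappa=\infty$, its limit points are shortest arcs. If $d^2/2>\Lambda$, each limit point equals $1$ on $(0,x_0)$ and $e^{i\gamma}$ on $(x_0,1)$ for some $x_0\in[0,1]$.
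\end{corollary}

\section{The location and the cost of the jump}

We now determine $x_0$. Assume that
\begin{equation}\label{J}
\tfrac12\min\{\gamma,2\pi-\gamma\}^2>\Lambda\qquad\text{and}\qquad\inf_\e N_\e>0 .
\end{equation}
In particular $\kappa<\infty$ and $\gamma\in(0,2\pi)$. Put $b=\sqrt{2L\kappa}$ and
\begin{equation}\label{gstar}
\gamma_*=\int_0^{\pi/2}\Big(2+2\sqrt{1+b^2/\sin^2\varphi}\Big)^{1/2}d\varphi .
\end{equation}
Thus $\gamma_*\ge\pi$, with equality exactly when $\kappa=0$. We also set
\begin{gather}
f_{b,c}(t)=\frac{(c-b)^2}{1+t}-\frac{c^2}t=\frac{(b^2-2bc)t-c^2}{t(1+t)},\notag\\
g_b(\gamma)=\min_{c\in\R}\Big\{c(\gamma-\pi)+\pi|c|+2\int_0^\infty\Big(\sqrt{(1+f_{b,c}(r^2))_+}-1\Big)dr\Big\}.\label{g}
\end{gather}

\begin{theorem}\label{loc}
Assume \eqref{H} and \eqref{J}, and let $u_\e$ minimize $E_\e$ in $\A$. For small $\e$, the modulus $|u_\e|$ has a unique minimum point $x_\e$. We have $u_\e(x_\e)\to0$ and
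\[
u_\e e^{-iqx}-\mathbf 1_{(0,x_\e)}-e^{i\gamma}\mathbf 1_{(x_\e,1)}\to0\quad\text{in }L^2 .
\]
Moreover:
\begin{enumerate}[(i)]
\item If $\gamma<\gamma_*$, then $x_\e=1/2$ for all small $\e$. The same holds in the borderline case where $\kappa=0$, $\alpha=\pi$ and the $N_\e$ are integers.
\item If $\gamma>\gamma_*$, then
\[
\min\{x_\e,1-x_\e\}=(1+o(1))\,\frac\e{\sqrt2}\log\frac1{\e^{3/2}q},
\]
and each endpoint is approached by some sequence of minimizers.
\item In all cases,
\[
E_\e(u_\e)=\frac{\e q^2}2+\frac{2\sqrt2}3+\sqrt{\frac\e{2L}}\;g_b(\gamma)+o(\sqrt\e).
\]
\end{enumerate}
\end{theorem}

For a fixed integer $N$ we have $\kappa=0$ and $\gamma=\alpha$. This gives the answer to the question in \cite[Remark 3.8]{GNS}.

\begin{corollary}
Let $N_\e=N$ be a positive integer and let $L\min\{\alpha,2\pi-\alpha\}^2>4\sqrt2/3$. If $\alpha\le\pi$, then $x_\e=1/2$ for small $\e$. If $\alpha>\pi$, then
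\[
\min\{x_\e,1-x_\e\}\sim\frac3{2\sqrt2}\,\e|\log\e| .
\]
\end{corollary}

\begin{remark}
In particular, the values $x_0=0$ and $x_0=1$ have to be included in the family of limits in \cite[Corollary 3.6]{GNS}. We make no claim about the location when $\gamma=\gamma_*$, apart from the case stated in (i).
\end{remark}

The phase changes in a core where $|u_\e|^2$ is of order $\delta$. We need two lemmas on the angle swept out there. For $b\ge0$ and $c\in\R$ let
\[
Y(t)=t(1+t)\big(1+f_{b,c}(t)\big)=t^2+(1+b^2-2bc)t-c^2=(t-t_0)(t+t_1).
\]
Since $Y(0)=-c^2$ and $Y(-1)=-(b-c)^2$, we may take $t_0\ge0$ and $t_1\ge1$. With $\sgn0=0$, define
\begin{equation}\label{Phi}
\Phi_b(c)=\pi(1-\sgn c)+\int_{t_0}^\infty\frac{(b+c/t)\,dt}{\sqrt{(1+t)Y(t)}},
\end{equation}
and set $\Phi_b(-\infty)=2\pi$ and $\Phi_b(+\infty)=0$.

\begin{lemma}\label{stab}
Let $0\le b_j\to b<\infty$, $c_j\to c\in[-\infty,\infty]$, and $T_j\to\infty$, where $T_j=\infty$ is allowed. Let $m_j\in C^1[0,T_j)$ satisfy $\frac12\le m_j'\le2$ and $m_j(t)\to1+t$ locally uniformly. Suppose that
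\[
Y_j(t)=t\,m_j(t)+(b_j^2-2b_jc_j)t-c_j^2
\]
has a zero $t_{0,j}\in[0,T_j)$, and put
\[
\Phi_j=\pi(1-\sgn c_j)+\int_{t_{0,j}}^{T_j}\frac{(b_j+c_j/t)\,dt}{\sqrt{(1+t)Y_j(t)}} .
\]
Then $\Phi_j\to\Phi_b(c)$, and $t_{0,j}\to t_0$ if $c$ is finite. For large $j$, the number $c_j+b_jt_{0,j}$ has the sign of $c_j$, and $t_{0,j}=0$ if and only if $c_j=0$. If $b=c=0$, then
\begin{equation}\label{lin}
\Phi_j=\pi+(\pi+o(1))b_j-(\pi+o(1))c_j .
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $j$. For large $j$ we have $\frac12\le m(t)/(1+t)\le2$. The equation $Y(t_0)=0$ reads
\[
(c+bt_0)^2=t_0m(t_0)+b^2t_0(1+t_0).
\]
Hence $|c|\asymp\sqrt{t_0(1+t_0)}$, and $|c+bt_0|>bt_0$ when $t_0>0$. This proves the assertions about signs and vanishing. Next,
\[
Y(t)=(t-t_0)\big(t_1+t\,\bar m(t)\big),\qquad\bar m(t)=\frac{m(t)-m(t_0)}{t-t_0}\in[\tfrac12,2],
\]
where $t_1=m(t_0)+b^2-2bc$. We have $t_0t_1=c^2$, and therefore $t_1>0$.

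If $|c|\to\infty$, then $t_0\asymp|c|$. The integral is then bounded in absolute value by a multiple of
\begin{equation}\label{pi}
\int_{t_0}^\infty\frac{dt}{t\sqrt{t-t_0}}=\frac\pi{\sqrt{t_0}},
\end{equation}
which tends to zero.

If $c$ has a finite limit, then $t_0$ and $t_1$ are bounded. By the factorization, they converge to the corresponding quantities for the limiting polynomial. Let $\omega(t)=[(1+t)(1+t\bar m(t)/t_1)]^{-1/2}$ for $t<T$, and $\omega(t)=0$ for $t\ge T$. Using \eqref{pi} when $c\ne0$, we find for every $c$ that
\[
\Phi=\pi+\frac1{\sqrt{t_1}}\int_{t_0}^\infty\Big(b\,\omega-c\,\frac{1-\omega}t\Big)\frac{dt}{\sqrt{t-t_0}} .
\]
Both $\omega$ and $(1-\omega)/t$ are $O(1/(1+t))$. After a shift by $t_0$, dominated convergence gives the limit of $\Phi$. If $b,c\to0$, then $t_0\to0$, $t_1\to1$, and both functions tend to $1/(1+t)$. This gives \eqref{lin}.
\end{proof}

\begin{lemma}\label{mono}
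For $b\ge0$ and $\gamma\in(0,2\pi)$ there is exactly one $c_\gamma\in\R$ with $\Phi_b(c_\gamma)=\gamma$. We have $\Phi_b>\gamma$ on $(-\infty,c_\gamma)$ and $0<\Phi_b<\gamma$ on $(c_\gamma,\infty)$. The minimum in \eqref{g} is attained at $c_\gamma$, and $\Phi_b(b/2)=\gamma_*$.
\end{lemma}
\begin{proof}
By Lemma \ref{stab} with $m_j=1+t$, the function $\Phi_b$ is continuous on $[-\infty,\infty]$. Let $c\ne0$, so that $t_0>0$. The integral in \eqref{Phi} is half of the integral along a contour in $\{\operatorname{Re}t>0\}$ that surrounds the cut $[t_0,\infty)$. The contour can be kept fixed when $c$ varies slightly, so we may differentiate under the integral sign. Put $D=t_0+t_1$. Using
\[
\partial_cY=-2(bt+c),\quad Y+(bt+c)^2=(1+b^2)t(1+t),\quad\partial_tY=2(t-t_0)+D,
\]
we compute
\begin{align*}
\partial_c\frac{b+c/t}{\sqrt{(1+t)Y}}&=(1+b^2)\frac{\sqrt{1+t}}{Y^{3/2}}\\
&=\frac{1+b^2}D\bigg[\Big(1-2\,\frac{1+t}{t+t_1}\Big)\frac1{\sqrt{(1+t)Y}}-2\,\partial_t\sqrt{\frac{1+t}Y}\,\bigg].
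\end{align*}
The last term integrates to zero along the contour. In the other term we collapse the contour and substitute $t+t_1=D/\sin^2\varphi$. The result is
\[
\Phi_b'(c)=\frac{2(1+b^2)}{D^{3/2}}\int_0^{\pi/2}\Big(\frac1{\sqrt{1-\mu\sin^2\varphi}}-2\sqrt{1-\mu\sin^2\varphi}\Big)d\varphi,
\]
where $\mu=(t_1-1)/D\in[0,1)$. This integral is strictly increasing in $\mu$ and negative for $\mu\le\frac12$.

With $n=b-2c$ we have $t_1-t_0=1+bn$ and $D^2=(1+b^2)(1+n^2)$. Hence
\[
2\mu-1=\frac{bn-1}D=-\cos\vartheta,\qquad\vartheta=\arctan b+\arctan n\in(-\tfrac\pi2,\pi).
\]
The angle $\vartheta$ decreases strictly with $c$. If $\vartheta\le\pi/2$, which holds for $c\ge b/2$, then $\Phi_b'<0$. Where $\vartheta\ge\pi/2$, the number $\mu$ decreases strictly with $c$. So there is $c_0\in[-\infty,b/2]$ such that $\Phi_b$ increases on $(-\infty,c_0)$ and decreases strictly on $(c_0,\infty)$. Since $\Phi_b(-\infty)=2\pi$ and $\Phi_b(+\infty)=0$, the first two assertions follow.

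The expression minimized in \eqref{g} is continuous in $c$. For $c\ne0$, the substitution $t=r^2$ shows that its derivative is $\gamma-\Phi_b(c)$. It is therefore least at $c_\gamma$.

Finally, $\Phi_0(0)=\pi$. If $b>0$ and $c=b/2$, then $Y=t(1+t)-b^2/4$. The substitution $t(1+t)=b^2/(4\sin^2\varphi)$ turns \eqref{Phi} into $\int_0^{\pi/2}2\sqrt{1+t}\,d\varphi$, which is \eqref{gstar}.
\end{proof}

It follows that $g_b'(\gamma)=c_\gamma$, so $g_b$ is strictly concave on $(0,2\pi)$. In particular, $g_0(\pi)=0$ and $g_0<0$ elsewhere. Thus the size of the jump, which \eqref{E0} ignores, enters the energy at order $\sqrt\e$.

\begin{proof}[Proof of Theorem \ref{loc}]
Write $u=u_\e$, $\rho=|u|$, $s=\rho^2$, $w=u/U_\e$ and $z=|w|^2-1$, and let $x_\e$ be a minimum point of $\rho$. The map $u\mapsto e^{i\alpha}\overline{u(1-\cdot)}$ preserves $\A$ and $E_\e$. We may therefore assume that $x_\e\le1/2$. This symmetry also accounts for the last assertion of (ii).

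\smallskip\noindent\emph{Step 1: concentration of the energy.}
By Corollary \ref{mins}, $\int e_\e(w)\to\sigma$ and every limit point of $w$ has a jump. Hence $\rho(x_\e)\to0$, since otherwise the argument for \eqref{bulk} would apply to $I=[0,1]$ along a subsequence.

By \eqref{MM} and \eqref{window}, the first two terms of $e_\e(w)$ on $\{|x-x_\e|\le\sqrt\e\}$ account for all but $o(1)$ of $\int e_\e(w)$. So the third term tends to zero in $L^1(0,1)$. Outside this window we have $\int z^2=o(\e)$ and $|w|\to1$ uniformly. Inside it we have $\int|z|=O(\e^{3/4})$. Recall that $\eta=1+O(\e)$ and $\T(u)-q=\eta^2(\T(w)+pz)-\delta p$. We conclude that
\begin{equation}\label{conc}
\|\T(u)-q\|_{L^2}\to0,\qquad\|1-s\|_{L^1}=o(\sqrt\e),\qquad\|1-s\|_{L^2}^2=O(\e),
\end{equation}
and that $\rho\to1$ uniformly on $[\frac34,1]$.

Let $(x_-,x_+)$ be the component of $\{\rho<1\}$ containing $x_\e$. The variation of $H(|w|)$ on this interval is at least $\sigma-o(1)$. Hence
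\begin{equation}\label{out}
\rho\to1\quad\text{uniformly on }[0,1]\setminus(x_-,x_+).
\end{equation}

\smallskip\noindent\emph{Step 2: the shape of the modulus.}
The integrand of $E_\e$ is smooth, and it is quadratic and uniformly convex in $u'$. So minimizers are smooth solutions of a second-order system with uniqueness for the initial value problem.

Suppose that $s'(y)=0$. After multiplication by a constant of modulus one, $u(y)$ is real and $u'(y)$ is imaginary. Uniqueness then gives $u(y+x)=\overline{u(y-x)}$. Thus $s$ is even about each of its critical points, and in particular $x_-+x_+=2x_\e$. If $s$ had two critical points in $(x_-,x_+)$, repeated reflection would give $s<1$ on all of $[0,1]$, which is false. So $s'<0$ on $(x_-,x_\e)$ and $s'>0$ on $(x_\e,x_+)$. With \eqref{out}, this proves that $x_\e$ is unique.

We claim that
\begin{equation}\label{touch}
(x_-,x_+)=(0,2x_\e).
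\end{equation}
Otherwise $x_->0$ and $x_+=2x_\e-x_-<1$. Let $l=x_+-x_-$, and interchange the first two pieces of $u$:
\[
\tilde u(x)=\begin{cases}
u(x+x_-)/u(x_-),&0\le x\le l,\\
u(x-l)\,u(x_+)/u(x_-),&l\le x\le x_+,\\
u(x),&x_+\le x\le1 .
\end{cases}
\]
Then $\tilde u\in\A$ has the same energy as $u$, so it is a minimizer. It agrees with $u$ on $[x_+,1]$, and hence everywhere. Thus $(0,l)$ is a second component of $\{\rho<1\}$ on which $\min\rho\to0$. This contradicts \eqref{out}.

\smallskip\noindent\emph{Step 3: first integrals.}
By invariance under rotations, $M=\e\T(u)+Ls(\T(u)-q)$ is constant. Integrating over $(0,1)$ and using \eqref{conc}, we see that $M\to0$. Set
\[
b_\e=q\sqrt{2L\e}\to b,\qquad c_\e=M\sqrt{2/\delta},\qquad t=s/\delta .
\]
Where $s>0$, the derivative $\theta'=\T(u)/s$ of the phase of $u$ is
\begin{equation}\label{theta}
\theta'=\frac{M+Lqs}{Ls(s+\delta)}=\frac1{\e\sqrt{2\delta}}\,\frac{c_\e+b_\e t}{t(1+t)} .
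\end{equation}
By invariance under translations, $\frac\e2|u'|^2+\frac L2(\T(u)^2-q^2)-\frac1{4\e}(1-s)^2$ is a constant, which we call $-h/(4\e)$. Inserting \eqref{theta}, we obtain where $s>0$
\begin{equation}\label{ode}
2\e^2(\rho')^2=P(s)-h,\qquad P(s):=(1-s)^2+f_{b_\e,c_\e}(s/\delta).
\end{equation}
The radial Euler-Lagrange equation becomes
\begin{equation}\label{ode2}
2\e^2\rho''=\rho P'(s),
\end{equation}
and a direct computation gives
\begin{equation}\label{P1}
P'(1)=\frac\delta{(1+\delta)^2}\,(b_\e+\delta c_\e)\big((2+\delta)c_\e-b_\e\big).
\end{equation}

Since $\delta c_\e^2=2M^2\to0$, we have $P\to(1-s)^2$ in $C^2[\frac12,2]$. In particular $P''\ge1$ on $[\frac12,2]$ for small $\e$, and so
\begin{equation}\label{convex}
P\ge P(1)-\tfrac12P'(1)^2\quad\text{on }[\tfrac12,2].
\end{equation}
By the mean value theorem there is a point of $[\frac34,1]$ where $|\rho'|\le1$. Evaluating \eqref{ode} there and at $x=0$ gives
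\begin{equation}\label{h}
0\le P(1)-h\le\tfrac12P'(1)^2+2\e^2 .
\end{equation}
In particular $h\to0$.

\smallskip\noindent\emph{Step 4: $c_\e\to c_\gamma$.}
By Step 2, the set $I=\{s<1/10\}$ is an interval $(x_\e-\ell,x_\e+\ell)$, and $\ell=O(\e)$ by \eqref{conc}. Let
\[
T_\e=\frac1{10\,\delta},\qquad m_\e(t)=(1+t)\big((1-\delta t)^2-h\big).
\]
On $[0,T_\e)$ we have $m_\e'=(1-s)(1-3s)+o(1)\in[\frac12,2]$. The associated function in Lemma \ref{stab} is $Y_\e(t)=t(1+t)(P(\delta t)-h)$. It vanishes at $t_{0,\e}=s(x_\e)/\delta$: this follows from \eqref{ode} if $s(x_\e)>0$, and from $M=0$ if $s(x_\e)=0$. So the lemma applies. Changing variables from $x$ to $t$ on each half of $I$ by means of \eqref{theta} and \eqref{ode}, we see that the quantity considered there is
\[
\Phi_\e=\pi(1-\sgn c_\e)+\int_I\theta'\,dx .
\]

Let $v=ue^{-iqx}$, and for $0<y\le\ell$ put
\[
\Delta(y)=\pi(1-\sgn c_\e)+\int_{x_\e-y}^{x_\e+y}(\theta'-q)\,dx .
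\]
If $c_\e\ne0$, then $u$ has no zero. If $c_\e=0$, then $u(x_\e)=0$ and $u'(x_\e)\ne0$ by uniqueness, so the phase jumps by $\pi$ at $x_\e$. In either case,
\begin{equation}\label{refl}
v(x_\e+y)=e^{i\Delta(y)}v(x_\e-y).
\end{equation}
Outside $I$, \eqref{theta} and \eqref{conc} give
\begin{equation}\label{outer}
\int_{(0,1)\setminus I}|\theta'-q|\,dx\le C\big(|M|+q\delta+q\|1-s\|_{L^1}\big)=O(|M|)+o(b_\e).
\end{equation}
Since $v(0)=1$ and $v(1)=e^{i(\alpha-q)}\to e^{i\gamma}$, this proves the $L^2$ convergence stated in the theorem. As $q\ell=o(b_\e)$, it also shows that
\begin{equation}\label{balance}
\Phi_\e\equiv\alpha-q+O(|M|)+o(b_\e)\pmod{2\pi}.
\end{equation}

Next, $v$ is injective on $\bar I$. Indeed, suppose that $v(y_1)=v(y_2)$ for some $y_1<y_2$ in $\bar I$. Delete the loop $v|_{[y_1,y_2]}$, translate $v|_{[0,y_1]}$ to the right by $y_2-y_1$, and put $v=1$ on $[0,y_2-y_1]$. The energy density of $ve^{iqx}$ depends only on $v$ and $v'$. It is at least $1/(5\e)$ on the deleted piece, and it equals $\e q^2/2=O(1)$ on the new one. This contradicts minimality.

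By \eqref{refl}, the continuous function $\Delta$ therefore never equals $2\pi$. For small $y$ we have $\Delta(y)<2\pi$. This is clear if $c_\e\ge0$. If $c_\e<0$, it holds because $\theta'(x_\e)<0$, by \eqref{theta} and Lemma \ref{stab}. Hence $\Phi_\e=\Delta(\ell)+2q\ell\le2\pi+o(1)$.

Let $c\in[-\infty,\infty]$ be a limit point of $c_\e$. By the two lemmas and \eqref{balance}, $\Phi_b(c)$ lies in $[0,2\pi]$ and is congruent to $\gamma$. So $\Phi_b(c)=\gamma$. We have proved that
\begin{equation}\label{cg}
c_\e\to c_\gamma,\qquad\Phi_\e\to\gamma .
\end{equation}

\smallskip\noindent\emph{Step 5: proof of (i).}
If $\gamma<\gamma_*$, then $c_\gamma>b/2$ by Lemma \ref{mono}. Hence $P'(1)>0$ for small $\e$, by \eqref{P1}. In the borderline case, $\alpha-q\equiv\pi$ exactly and $b=c_\gamma=0$. Since $M=o(|c_\e|)$, relations \eqref{lin} and \eqref{balance} give $c_\e=(1+o(1))b_\e$. Again $P'(1)>0$.

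Suppose that $2x_\e<1$. Since $\rho(2x_\e)=1$, the maximum of $\rho$ is attained at an interior point. There $1\le s\le2$, so $P'(s)\ge P'(1)>0$. Then $\rho''>0$ by \eqref{ode2}, which is impossible at a maximum. Hence $x_\e=1/2$.

\smallskip\noindent\emph{Step 6: proof of (ii).}
Now $c_\gamma<b/2$, and $\delta=o(b_\e)$ by \eqref{J}. So \eqref{P1} gives $\nu:=-P'(1)\asymp\delta b_\e\asymp\e^{3/2}q$. By \eqref{conc}, \eqref{touch} and \eqref{ode},
\[
x_\e=O(\e)+\frac\e{\sqrt2}\int_{1/2}^1\frac{ds}{\sqrt{s(P(s)-h)}},
\]
where, uniformly on $[\frac12,1]$,
\[
P(s)-h=(1+o(1))(1-s)^2+\nu(1-s)+\big(P(1)-h\big).
\]
Since $P(1)\ge h$, the integral is at most $(1+o(1))\log(1/\nu)$. In particular $2x_\e<1$. By Rolle's theorem, $\rho'$ vanishes at a point of $(2x_\e,1)$, where $s$ is close to $1$. Then \eqref{ode} and \eqref{convex} give $P(1)-h\le\nu^2/2$. So the integral is also at least $(1+o(1))\log(1/\nu)$.

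\smallskip\noindent\emph{Step 7: proof of (iii).}
By \eqref{theta}, the energy density equals $\frac\e2(\rho')^2+\frac1{4\e}P(s)+M\theta'$. With \eqref{ode}, this gives
\begin{equation}\label{action}
E_\e(u)=\frac h{4\e}+M\int_0^1\theta'\,dx+\int_0^1\e(\rho')^2\,dx .
\end{equation}
Since $c_\e$ is bounded, $P'(1)=O(\e)$, and $h=P(1)+O(\e^2)$ by \eqref{h}. Hence
\[
\frac h{4\e}=\frac{b_\e^2-2b_\e c_\e}{4L}+O(\e)=\frac{\e q^2}2-qM+O(\e).
\]
By \eqref{outer} and \eqref{cg},
\[
M\int_0^1\theta'\,dx=qM+\sqrt{\delta/2}\,\big(c_\gamma(\gamma-\pi)+\pi|c_\gamma|\big)+o(\sqrt\e).
\]

On $[2x_\e,1]$, the maximum principle for \eqref{ode2} and the bound $P''\ge1$ give $|s-1|\le|P'(1)|=O(\e)$. So $P(s)-h=O(\e^2)$ there, and this interval contributes $O(\e)$ to the last term of \eqref{action}. On $[0,2x_\e]$ we change variables to $r=\rho/\sqrt\delta$. Since $\sigma=\sqrt2\int_0^1(1-\rho^2)\,d\rho$, we obtain
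\[
\int_0^{2x_\e}\e(\rho')^2dx=\sigma+\sqrt{2\delta}\int_0^{\delta^{-1/2}}\Big(\mathbf 1_{\{r^2>t_{0,\e}\}}\sqrt{P(\delta r^2)-h}-(1-\delta r^2)\Big)dr .
\]
The integrand is uniformly bounded, because $f_{b_\e,c_\e}$ is bounded above. For $0<s\le1$ we have $|f_{b_\e,c_\e}(s/\delta)-f_{b_\e,c_\e}(1/\delta)|\le C\delta(1-s)/s$. Hence, for $s=\delta r^2>\delta t_{0,\e}$,
\[
\big|\sqrt{P(s)-h}-(1-s)\big|\le C\delta/s+C\e\le Cr^{-2}.
\]
By dominated convergence, the integral tends to the integral in \eqref{g} with $c=c_\gamma$. Adding the three terms of \eqref{action} and using Lemma \ref{mono}, we obtain (iii).
\end{proof}

\section{The case of two dimensions}

The study of \eqref{E} in \cite{GNS} was prompted by the energy
\[
E_\e^{2D}(u)=\int_\Omega\frac\e2|\nabla u|^2+\frac1{4\e}(|u|^2-1)^2+\frac L2(u\cdot\curl u-q)^2\,dx .
\]
It is defined for $u\in H^1(\Omega;\R^3)$ with $u=u_0$ on $\partial\Omega$, and we extend it by $+\infty$ to $L^2(\Omega;\R^3)$. We take $\Omega\subset\R^2$ bounded and smooth, $u_0:\partial\Omega\to S^2$ smooth, and $q$ fixed. It was observed in \cite[Remark 3.4]{GNS} that in one dimension a third component makes phase jumps free. Applying this idea to circular walls determines the $\Gamma$-limit.

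\begin{theorem}
The functionals $E_\e^{2D}$ $\Gamma$-converge in $L^2(\Omega;\R^3)$ to the functional that equals $0$ on $L^2(\Omega;S^2)$ and $+\infty$ elsewhere.
\end{theorem}
\begin{proof}
The lower bound follows from the potential term. For an admissible Lipschitz map $u$ into $S^2$, we have $E_\e^{2D}(u)\to\frac L2\|u\cdot\curl u-q\|_{L^2}^2$. So it suffices to approximate a given $v\in L^2(\Omega;S^2)$ by such maps with this norm arbitrarily small.

Choose a smooth map $W:\bar\Omega\to\R^3$ that is close to $v$ in $L^2$ and equals $u_0$ on $\partial\Omega$. Let $\psi$ be smooth, positive in $\Omega$ and zero on $\partial\Omega$. The image of $-W/\psi$ is a null set in $\R^3$, and at most countably many level sets of $W_3/\psi$ have positive measure. So for almost every small $\xi\in\R^3$, the map $n=(W+\psi\xi)/|W+\psi\xi|$ is smooth and admissible, with $n_3\ne0$ almost everywhere. It is close to $v$, because $|n-v|\le2|W+\psi\xi-v|$.

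For $y\in\Omega$ choose a unit vector $e\in\R^2\times\{0\}$ orthogonal to $n(y)$. The helix
\[
n^y(x)=\cos\big(q\,e\cdot(x-y)\big)\,n(y)-\sin\big(q\,e\cdot(x-y)\big)\,e\times n(y)
\]
satisfies $|n^y|=1$, $\curl n^y=qn^y$ and $n^y(y)=n(y)$. Fix $\tau>0$. By Vitali's covering theorem, we can cover $\Omega$, up to a set of measure less than $\tau$, by finitely many disjoint closed discs $B_j\subset\Omega$ with centers $y_j$ such that $|n^{y_j}-n|<\min\{\tau,|n_3|\}$ on $B_j$. Put $u=n$ outside the discs. Put $u=n^{y_j}$ in $B_j$, except in an annulus of width $\ell$ along $\partial B_j$.

In this annulus let $\nu$ be the radial unit vector. Let $\lambda$ be the piecewise affine function of the radius that equals $1$ on both edges and $0$ on the middle circle. Set
\[
u=X/|X|,\qquad X=\lambda m+(1-\lambda)\nu,
\]
where $m=n$ in the outer half and $m=n^{y_j}$ in the inner half. Since $m_3\ne0$ on $B_j$, the modulus $|X|$ has a positive lower bound independent of $\ell$. Moreover $\curl X=\lambda\curl m+\lambda'\,\nu\times m$, and $X$ is orthogonal to $\nu\times m$. Therefore
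\[
u\cdot\curl u=\frac{X\cdot\curl X}{|X|^2}=\frac{\lambda\,X\cdot\curl m}{|X|^2}
\]
is bounded independently of $\ell$. The map $u$ is Lipschitz and admissible. Letting first $\ell\to0$ and then $\tau\to0$, we obtain $u\to n$ and $u\cdot\curl u\to q$ in $L^2(\Omega)$.
\end{proof}

\end{document}
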